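\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qu}{\mathbb{H}}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Thresholds for Uniqueness in the Hartree-Fock Theory\\ of Closed Shell Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how large the nuclear charge $Z$ must be for the Hartree-Fock equations of a closed shell atom with $N$ electrons to be uniquely solvable. For any choice of filled shells with highest principal quantum number $n$, we prove existence and uniqueness for $Z>CNn$. Griesemer and Hantsch required $Z>CNn^3$. The order $Nn$ is optimal, since for $Z<cNn$ no solution has the prescribed shell structure. For ground states we show that the threshold of uniqueness is asymptotic to an explicit multiple of $N^{4/3}$. For two electrons we prove that the ground state is unique for all $Z\geq 2$, which includes neutral helium. The previous condition was $Z\geq 35$.
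\end{abstract}

\section{Introduction}

The Hartree-Fock functional of a neutral atom or positive ion has a minimizer and infinitely many critical points \cite{LS1977,Lions1987,Lewin2018}. The functional is not convex, and little is known about uniqueness. Griesemer and Hantsch \cite{GH} proved that a solution with prescribed filled shells is unique once the nuclear charge $Z$ is large enough. For the ground state of $N$ electrons they need $Z$ of order $N^2$, and for two electrons they need $Z\geq 35$. In this paper we find the correct order of $Z$ for every choice of filled shells, we compute the asymptotic threshold for ground states, and we treat the helium atom.

We work in $L^2(\R^3\times\{1,\dots,q\})$, where $q$ is the number of spin states, and integrals include the spin summation. Lengths are measured in units of $1/Z$ Bohr radii and energies in units of $Z^2$ Rydberg. The charge $Z>0$ is a real parameter. Put
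$$
 g=1/Z,\qquad V(x)=2/|x|,\qquad h=-\Delta-V.
$$
An orthogonal projection $P$ of rank $N$ with range in $H^1$ has a kernel $P(x,y)$ and a density $\rho_P(x)=P(x,x)$. Let $U_P=\rho_P*V$, let $K_P$ be the operator with kernel $V(x-y)P(x,y)$, and let $W_P=U_P-K_P$. The Hartree-Fock functional and the Fock operator are
$$
 \EE(P)=\tr (hP)+\frac g2\tr (W_PP),\qquad H_P=h+gW_P .
$$
We call $P$ a \emph{solution} if $\ran P$ has an orthonormal basis of orbitals satisfying the Hartree-Fock equations
\begin{equation}\label{HFeq}
 H_P\ph_i=\eps_i\ph_i,\qquad i=1,\dots,N.
\end{equation}
No symmetry in space or spin is imposed. Given shells $1\le n_1<\dots<n_s$ with $N=q\sum_k n_k^2$, we call a solution \emph{admissible} if
$$
 \eps_1,\dots,\eps_N\in I_{n_1}\cup\dots\cup I_{n_s},\qquad I_n:=\big[-n^{-2},-(n+1)^{-2}\big).
$$
Let $\Delta_s$ be the length of $I_{n_s}$, and let $-e_N$ be the sum of the $N$ lowest eigenvalues of $h$. Then
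\begin{equation}\label{eN}
 Nn_s^{-2}\le e_N\le\min\{N,qn_s\}.
\end{equation}

\begin{theorem}\label{main1}
There is a universal constant $C_0\geq2$ such that the following holds for all $q,s\in\N$, all $1\le n_1<\dots<n_s$ and $N=q\sum_{k=1}^s n_k^2$.
\begin{itemize}
\item[(i)] If $Z>N(n_s+1)$, there is an admissible solution with orbitals
\begin{equation}\label{form}
 \ph_{n\ell\mu\sigma}(\mathbf x,\sigma')=|\mathbf x|^{-1}f_{n\ell}(|\mathbf x|)\,Y_{\ell\mu}(\mathbf x)\,\delta_{\sigma\sigma'},
\end{equation}
one for each $n\in\{n_1,\dots,n_s\}$, $0\le\ell<n$, $|\mu|\le\ell$ and $1\le\sigma\le q$.
\item[(ii)] There is exactly one admissible solution if
\begin{equation}\label{Zbound}
 Z>\min\big\{C_0Nn_s,\ 20e_N/\Delta_s\big\}.
\end{equation}
\item[(iii)] If $N\ge2$ and $Z\le Nn_s/3000$, there is no solution as in (i).
\end{itemize}
\end{theorem}

Theorem~1.1 of \cite{GH} gives the conclusions of (i) and (ii) for $Z>(20N+8\sqrt{2N})/\Delta_s$, a bound of order $Nn_s^3$. The first entry in \eqref{Zbound} gains a factor of order $n_s^2$, and by (iii) only a constant factor remains to be gained, whichever shells are filled. We do not compute $C_0$. The second entry is explicit, and by \eqref{eN} it is always smaller than the bound of \cite{GH}.

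For minimizers we can also find the asymptotically sharp constant. Let $n_k=k$, so that $N=q\sum_{n=1}^sn^2$, and define
$$
 Z_c=Z_c(s,q):=\inf\{Z_0\ge N:\ \EE\text{ has a unique minimizer for every }Z>Z_0\}.
$$

\begin{theorem}\label{main2}
For $Z>Z_c$ the minimizer has orbitals of the form \eqref{form} with $n=1,\dots,s$. Moreover:
\begin{itemize}
\item[(i)] $Z_c\le\big(2Ns^{-2}+\tfrac92\big)/\Delta_s$ for all $s$ and $q$.
\item[(ii)] For each fixed $q$,
$$
 \lim_{s\to\infty}\frac{Z_c(s,q)}{qs^4}=z_*:=\frac{112}{27\pi^2}-\frac{10}{9\pi}=0.0666\ldots
$$
\end{itemize}
\end{theorem}

Thus $Z_c\sim 3^{4/3}z_*q^{-1/3}N^{4/3}$. In particular, uniqueness does fail at some real values of $Z$ of this size. The bound (i) is asymptotic to $qs^4/3$. For neon-like ions ($N=10$, $q=2$) it gives uniqueness for $Z\ge 69$, where \cite[Theorem~1.2]{GH} gives $Z\ge964$. The $N$-electron Hartree functional is the restriction of $\EE$, with $q=N$, to orbitals in distinct spin states. Taking $s=1$, we see that its minimizer is unique up to phases for $Z>8N/3+6$, in place of $Z>(40N+16\sqrt{2N}-8)/3$ in \cite[Theorem~1.3]{GH}.

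For two electrons a different argument reaches the neutral atom.

\begin{theorem}\label{main3}
Let $N=q=2$ and $Z\ge2$. Then $\EE$ has a unique minimizer. It is $|\ph\rangle\langle\ph|\otimes 1$, where $\ph\in L^2(\R^3)$ is positive and spherically symmetric.
\end{theorem}

This conclusion is false for $1<Z<1.0268$, see \cite{RuskStill,GH}. Numerically, the spin symmetry breaks at $Z\approx1.0577$ \cite{Burton}. We do not treat the remaining values $Z<2$, nor heavier neutral atoms.

The proofs run as follows. If $\rho_P$ is radial, then $U_P\le NV$ by Newton's theorem. The $n$-th level of $h$ then moves by $O(gNn^{-2})$, while the level spacing is about $2n^{-3}$. This explains the scale $Z\sim Nn$. The main step towards Theorem~\ref{main1} is to prove $U_P\le CN(V+n_s^{-2})$ for \emph{every} admissible solution, radial or not. Two solutions are then compared in norms adapted to the individual shells. For Theorem~\ref{main2} we follow the minimizer as $Z$ decreases from infinity. It stays unique until the gap above the occupied levels has almost closed, and it cannot stay unique beyond that point, because its angular momentum occupation numbers would have to jump. We locate the point semiclassically. For Theorem~\ref{main3} we split the orbitals into parts that are even and odd under time reversal, and show that the odd part of a minimizer can be taken to vanish.

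The closest earlier work is \cite{GH}, which builds on \cite{HubSied}. We know of no later improvement of its uniqueness results; see \cite{Bach2022} for a survey. Symmetric solutions exist already for $Z\ge N-1$ \cite{Hantsch}, but their eigenvalues need not lie in the intervals $I_{n_k}$. From \cite{GH} we take the fixed point formulation, the use of the Schauder-Tychonoff theorem, and the idea of comparing spectral projections eigenfunction by eigenfunction. The Sturmian expansion in Lemma~\ref{shell} goes back to Fock \cite{Fock}. Lemma~\ref{local} is a variant of the multiplier argument of Benguria and Lieb, see \cite{Lieb1984}. Lemma~\ref{gaplemma} adapts an argument from relativistic Hartree-Fock theory \cite{BBHS,HLS}. The limiting density in Section~\ref{sec:min} is that of the Bohr atom \cite{HeilmannLieb}, and we derive it by the method of \cite{LSTF}. The lower bound on the repulsion in Lemma~\ref{pair} is modelled on Bazley's \cite{Bazley}. Level crossings along isoelectronic sequences are well known in physics \cite{Berengut}; for rigorous results on shell filling in neutral atoms see \cite{BFHS}.

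Section~\ref{sec:not} collects preliminary estimates. Theorems~\ref{main1}, \ref{main2} and \ref{main3} are proved in Sections~\ref{sec:eq}, \ref{sec:min} and \ref{sec:two}. The constant $z_*$ is evaluated in the Appendix.

\section{Notations and Basic Estimates}\label{sec:not}

The letters $C,c$ denote positive universal constants. We write $\lambda_i(H)$ for the $i$-th eigenvalue of $H$, counted with multiplicity, $\chi_I(H)$ for spectral projections, and $V_y=V(\cdot-y)$. Thus $U_P(y)=\tr(V_yP)$. The operator $h$ has the eigenvalues $-j^{-2}$ with multiplicities $qj^2$. From $h\geq-1$ one obtains, by scaling and translation,
\begin{equation}\label{uncert}
 \sprod{\ph}{V_y\ph}\le2\|\ph\|\,\|\nabla\ph\|.
\end{equation}
The definitions of $\rho_\gamma,U_\gamma,K_\gamma,W_\gamma$ extend linearly to trace class operators $\gamma$ of finite kinetic energy, and $H_\gamma=h+gW_\gamma$. For $\gamma\ge0$ we have $0\le K_\gamma\le U_\gamma$. We call $\gamma$ \emph{symmetric} if it commutes with spatial rotations and with all unitaries acting on the spin. A \emph{channel} is the space of functions with fixed $\ell,\mu,\sigma$.

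Let $w$ be a bounded operator with $0\le w\le\theta V+\kappa$, where $0\le\theta<1$. By the min-max principle,
\begin{equation}\label{minmax}
 \lambda_i(h)=-j^{-2}\quad\Longrightarrow\quad -j^{-2}\le\lambda_i(h+w)\le-(1-\theta)^2j^{-2}+\kappa .
\end{equation}
If $w$ is symmetric, the same holds in each channel.

\begin{lemma}\label{basic}
Let $P$ be a projection of rank $N$ with $PhP\le0$. Then
\begin{itemize}
\item[(i)] $\|\nabla\ph\|\le2\|\ph\|$ for $\ph\in\ran P$,
\item[(ii)] $\|K_P\|\le8$,
\item[(iii)] $\|U_P\|_\infty\le4e_N$.
\end{itemize}
\end{lemma}

\emph{Remark.} Since $W_P\ge0$, the lemma applies to every solution with $\eps_i\le0$.

\begin{proof}
Part (i) follows from $\|\nabla\ph\|^2\le\sprod{\ph}{V\ph}$ and \eqref{uncert}. It implies $P\le8(4-\Delta)^{-1}$. Hence
$$
 K_P=\frac1{\pi^2}\int e^{ikx}Pe^{-ikx}\frac{dk}{|k|^2}\le\frac8{\pi^2}\sup_p\int\frac{dk}{|k|^2(4+|p-k|^2)}=8,
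$$
the supremum being attained at $p=0$ by rearrangement. For (iii) let $T=\tr(-\Delta P)$. By scaling and translation, $\tr(V_yP)\le\tau T+e_N/\tau$ for all $\tau>0$, so $U_P\le2\sqrt{e_NT}$. Since $T\le U_P(0)$, we have $T\le4e_N$, and (iii) follows.
\end{proof}

\begin{lemma}\label{pauli}
If $\gamma\ge0$ has finite rank and range in $H^1$, then for all $m\in\N$ and $y\in\R^3$
$$
 \tr(V_y\gamma)\le\tr\big((h+m^{-2})\gamma\big)+8qm\|\gamma\|.
$$
\end{lemma}

\begin{proof}
The operator $h+m^{-2}-V_y$ is the mean of $-\Delta-2V+m^{-2}$ and its translate by $y$. For each of the two, the sum of the negative eigenvalues is at least $-\sum_{j<2m}qj^2\cdot4j^{-2}\ge-8qm$.
\end{proof}

\begin{lemma}\label{local}
Let $P$ be a solution with $\eps_i\le-\lambda<0$ for all $i$. Then $\int_{|x|>R}\rho_P\le 3N/(\lambda R)$ for $R\ge1$.
\end{lemma}

\begin{proof}
Let $\chi(x)=\min\{|x|/R,1\}$. Multiply \eqref{HFeq} by $\chi^2\overline{\ph_i}$, integrate and sum over $i$. We have $\Rea\sprod{\chi^2\ph}{-\Delta\ph}\ge-\int|\nabla\chi|^2|\ph|^2$ and
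$$
 \sum_i\sprod{\chi^2\ph_i}{W_P\ph_i}=\iint\chi(x)^2\big(\rho_P(x)\rho_P(y)-|P(x,y)|^2\big)V(x-y)\,dx\,dy\ge0.
$$
Therefore $\lambda\int\chi^2\rho_P\le\int(\chi^2V+|\nabla\chi|^2)\rho_P\le3N/R$.
\end{proof}

\begin{lemma}\label{cont}
On each set $\{\gamma\ge0:\tr(-\Delta\gamma)\le T\}$, the map $\gamma\mapsto W_\gamma$ is continuous from the trace norm $\|\cdot\|_1$ to the operator norm.
\end{lemma}

\begin{proof}
Split $V$ at $|x|=r$. The inner part is at most $2r|x|^{-2}$, so by Hardy's inequality it contributes at most $8rT$ to $U_\gamma$. Its contribution to $K_\gamma$ obeys the same norm bound, because $|\gamma(x,y)|^2\le\rho_\gamma(x)\rho_\gamma(y)$. The outer part is at most $2/r$. Hence $\|W_\gamma-W_{\gamma'}\|\le32rT+4r^{-1}\|\gamma-\gamma'\|_1$ for all $r>0$.
\end{proof}

\section{Solutions with Prescribed Shells}\label{sec:eq}

In this section $n:=n_s$. We begin with a linear result on a single shell. For $m\in\N$ we equip $H^1$ with the norm
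$$
 \|u\|_m^2:=\sprod{u}{(-\Delta+V+m^{-2})u},
$$
and we denote the dual norm by $\|\cdot\|_{m,*}$. Note that $\|u\|\le m\|u\|_m$ and $\|u\|_{m,*}\le m\|u\|$. Put $\theta_0=1/108$.

\begin{lemma}\label{shell}
There is a universal constant $C_1$ with the following property. Let $0\le\theta\le\theta_0/m$, let $w$ be a bounded operator with $0\le w\le\theta(V+m^{-2})$, and put $H=h+w$, $\Pi=\chi_{I_m}(H)$. Then
\begin{itemize}
\item[(a)] $\Pi$ has rank $qm^2$, and $\sigma(H)\cap I_m\subset J:=[-m^{-2},-(1-3\theta)m^{-2}]$,
\item[(b)] $\|\ph\|_m\le3\|\ph\|/m$ for $\ph\in\ran\Pi$,
\item[(c)] $\tr(V_y\Pi)\le C_1q\big(\min\{m^2V(y),1\}+\theta^2m\big)$ for all $y$,
\item[(d)] $\|u\|_m\le54\,m\|(H-\eps)u\|_{m,*}$ for $\eps\in J$ and $u\in H^2$ with $\Pi u=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda_i(h)=-j^{-2}$. If $j\le m$, then \eqref{minmax} places $\lambda_i(H)$ in $[-j^{-2},-(1-3\theta)j^{-2}]\subset I_j$. If $j>m$, then $\lambda_i(H)\ge-(m+1)^{-2}$. This proves (a).

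Let $S_j$ be the eigenspace of $-\Delta-(j/m)V$ for the eigenvalue $-m^{-2}$. It is rotation invariant and has dimension $qj^2$. The spaces $S_j$, $j\in\N$, are the eigenspaces of the compact injective operator $(-\Delta+m^{-2})^{-1}V$ on $H^1$, which is self-adjoint for the form of $-\Delta+m^{-2}$. They are therefore complete in $H^1$, and they are orthogonal for this form and for that of $V$. On $S_j$,
$$
 h+m^{-2}=b_j(-\Delta+V+m^{-2}),\qquad b_j=\frac{j-m}{j+m}.
$$
Write $u=\sum_ju^{(j)}$ with $u^{(j)}\in S_j$, and $u'=u-u^{(m)}$. Then
\begin{equation}\label{bracket}
 [u]:=\|(h+m^{-2})u\|_{m,*}=\Big(\sum_jb_j^2\|u^{(j)}\|_m^2\Big)^{1/2}\ge\frac{\|u'\|_m}{3m}.
\end{equation}
The assumption on $w$ gives $\|wu\|_{m,*}\le\theta\|u\|_m$. Together with (a) this implies, for $\ph\in\ran\Pi$,
\begin{equation}\label{quasi}
 [\ph]\le4\theta\|\ph\|_m,\qquad\|\ph'\|_m\le12\theta m\|\ph\|_m\le\tfrac19\|\ph\|_m .
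\end{equation}

(b) Since $S_m$ is an eigenspace of $h$, the virial theorem gives
$$
 \|\ph^{(m)}\|_m=\frac2m\|\ph^{(m)}\|\le\frac2m\|\ph\|+2\|\ph'\|_m .
$$
By \eqref{quasi}, $\|\ph\|_m\le\frac2m\|\ph\|+\frac13\|\ph\|_m$, which is (b).

(c) Let $\ph\in\ran\Pi$ be normalized. Split $\ph=\ph^{\le}+\ph^{>}$ into the components with $j\le2m$ and $j>2m$. For $j>2m$ we have $b_j\ge1/3$, so $\|\ph^>\|_m\le36\theta/m$. By \eqref{uncert},
$$
 \sprod{\ph^>}{V_y\ph^>}\le m\|\ph^>\|_m^2\le C\theta^2/m.
$$
The sum of these terms over an orthonormal basis $(\ph_i)$ of $\ran\Pi$ is at most $Cq\theta^2m$. For $j\le2m$ we have $|j-m|\le3m|b_j|$, so
$$
 \sum_{j\le2m}\big(1+(j-m)^2\big)\|\ph^{(j)}\|_m^2\le\|\ph\|_m^2+9m^2[\ph]^2\le Cm^{-2}.
$$
Let $(e_{j\alpha})_\alpha$ be a basis of $S_j$ that is orthonormal for $\|\cdot\|_m$. The last estimate bounds the operator norm of the map from $\ph$ to its weighted coefficients in these bases. Estimating a Hilbert-Schmidt norm by an operator norm times a Hilbert-Schmidt norm, we get
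$$
 \sum_i\|V_y^{1/2}\ph_i^{\le}\|^2\le\frac C{m^2}\sum_{j\le2m}\frac{1}{1+(j-m)^2}\sum_\alpha\sprod{e_{j\alpha}}{V_ye_{j\alpha}}.
$$
The density $\sum_\alpha|e_{j\alpha}|^2$ is radial and has mass at most $qj^2m^2$. By Newton's theorem the sum over $\alpha$ is at most $qj^2m^2V(y)$. It is also at most its value at $y=0$, which does not exceed $qj^2$. This proves (c).

(d) By \eqref{quasi} the map $\ph\mapsto\ph^{(m)}$ from $\ran\Pi$ to $S_m$ is injective, and by (a) it is onto. Choose $\ph\in\ran\Pi$ with $\ph^{(m)}=u^{(m)}$. Since $u\perp\ph$ in $L^2$, we have $\|\ph\|\le\|u-\ph\|\le m\|u'-\ph'\|_m$. By (b) and \eqref{quasi}, $\|\ph\|_m\le3\|u'\|_m+\frac13\|\ph\|_m$. Hence, by \eqref{bracket},
$$
 \|u\|_m\le\|\ph\|_m+\|u'\|_m\le6\|u'\|_m\le18m[u]\le18m\|(H-\eps)u\|_{m,*}+72\theta m\|u\|_m,
$$
and $72\theta m\le2/3$.
\end{proof}

The next proposition takes the place of Newton's theorem for solutions that are not known to be radial.

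\begin{proposition}\label{apriori}
If $\eta:=gNn$ is smaller than a universal constant, then every admissible solution satisfies $U_P\le CN(V+n^{-2})$.
\end{proposition}

\begin{proof}
We split the mean field into a small Coulomb part and a bounded remainder:
$$
 \vartheta:=C_1gN,\qquad w_1:=\min\{gU_P,\vartheta V\},\qquad h_1:=h+w_1,\qquad\kappa:=\|H_P-h_1\|.
$$
For small $\eta$ we have $\vartheta\le\theta_0/(2n)$. Both $gU_P-w_1$ and $gK_P$ lie between $0$ and $g\|U_P\|_\infty$. So Lemma~\ref{basic}, \eqref{eN} and $N\ge qn^2$ give the preliminary bound
\begin{equation}\label{kappa0}
 \kappa\le4gqn\le4\eta n^{-2}\le n^{-2}.
\end{equation}
For $m\in\{n_1,\dots,n_s\}$ let $P_m=P\chi_{I_m}(H_P)$. We claim that
\begin{equation}\label{claim}
 \tr(V_yP_m)\le C_1qm^2V(y)+Cq\big(m^2n^{-2}+\kappa m^3\big).
\end{equation}

Suppose first that $\kappa m^3\le\theta_0$. Then Lemma~\ref{shell} applies to $w=gW_P$ with $\theta=\max\{\vartheta,\kappa m^2\}$. By \eqref{kappa0}, $\theta^2m\le m^2n^{-2}+\kappa m^3$. So \eqref{claim} follows from part (c).

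Now suppose that $\kappa m^3>\theta_0$, and put $\delta=\kappa+2m^{-3}\le C\kappa$. The interval $I_m$ has length at most $2m^{-3}$, so
\begin{equation}\label{approx}
 \|(h_1+m^{-2})\ph\|\le\delta\|\ph\|\qquad\text{for }\ph\in\ran P_m .
\end{equation}
It follows that $P_m\le f(h_1)$, where $f(t)=2\delta^2/((t+m^{-2})^2+\delta^2)$. Let $\Pi_j=\chi_{I_j}(h_1)$, $\Lambda=\sum_{j\le2m}\Pi_j$ and $\gamma=(1-\Lambda)P_m(1-\Lambda)$. Then $P_m\le2\Lambda P_m\Lambda+2\gamma$.

For $j\le2m$, Lemma~\ref{shell} applies to $w_1$ with $\theta=\vartheta$ and gives $\tr(V_y\Pi_j)\le2C_1q$. Moreover $|t+m^{-2}|\ge c(|j-m|-1)m^{-3}$ for $t\in I_j$. As $\delta m^3\ge2$, we conclude that
$$
 \tr(V_y\Lambda P_m\Lambda)\le2C_1q\sum_{j\le2m}\sup_{I_j}f\le Cq\delta m^3 .
$$
On $\ran(1-\Lambda)$ we have $h_1+m^{-2}\ge\frac34m^{-2}$. Also, $H_P\ge h$ implies that $P_m$ has rank at most $qm^3$. Hence \eqref{approx} gives
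$$
 \|\gamma\|\le C\delta^2m^4,\qquad\tr\big((h+m^{-2})\gamma\big)\le\tr\big((h_1+m^{-2})\gamma\big)\le Cq\delta^2m^5.
$$
By Lemma~\ref{pauli} and \eqref{kappa0}, $\tr(V_y\gamma)\le Cq\delta^2m^5\le Cq\kappa m^3$. This proves \eqref{claim}.

Summing \eqref{claim} over $m$ yields
\begin{equation}\label{Usum}
 U_P\le C_1NV+CN(n^{-2}+\kappa n).
\end{equation}
By the choice of $\vartheta$, this means $0\le gU_P-w_1\le CgN(n^{-2}+\kappa n)$. With Lemma~\ref{basic}(ii) and $g\le\eta n^{-3}$ we obtain $\kappa\le C\eta n^{-3}+C\eta\kappa$. For small $\eta$ it follows that $\kappa\le n^{-3}$. Inserting this into \eqref{Usum} completes the proof.
\end{proof}

For a finite rank operator $X$ such that $X$ and $X^*$ have range in $H^1$, put
$$
 \mathcal D(X)=\iint\overline{X(x,x)}X(y,y)V(x-y)\,dx\,dy,\qquad
 \mathcal X(X)=\iint|X(x,y)|^2V(x-y)\,dx\,dy.
$$
Both quadratic forms are non-negative and invariant under $X\mapsto X^*$. The difference of the associated sesquilinear forms is $\tr(Y^*W_X)$.

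\begin{lemma}\label{bilinear}
Let $(\ph_i)$ be an orthonormal basis of $\ran P$ and let $X=\sum_i|\xi_i\rangle\langle\ph_i|$ with $\xi_i\in H^1$. Then $\mathcal D(X)$ and $\mathcal X(X)$ are at most $\sum_i\sprod{\xi_i}{U_P\xi_i}$.
\end{lemma}

\begin{proof}
With $\tau=\sum_i|\xi_i|^2$ we have $|X(x,y)|^2\le\tau(x)\rho_P(y)$. Consequently also $2|X(x,x)X(y,y)|\le\tau(x)\rho_P(y)+\tau(y)\rho_P(x)$. Now integrate against $V(x-y)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
(i) Let $\mathcal S$ be the set of symmetric $\gamma$ with $0\le\gamma\le1$, $\tr\gamma\le N$ and $\tr(-\Delta\gamma)\le4N$. It is convex, and it is compact and metrizable in the weak Hilbert-Schmidt topology. For $\gamma\in\mathcal S$ we have $0\le W_\gamma\le NV$. Since $gN<1/(n+1)$, the compact interval $[-j^{-2},-(1-gN)^2j^{-2}]$ lies in $I_j$ for each $j\le n$. By \eqref{minmax} it contains exactly $qj^2$ eigenvalues of $H_\gamma$, and $H_\gamma$ has no other spectrum below $-(n+1)^{-2}$. Thus
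$$
 \mathcal F(\gamma):=\sum_{k=1}^s\chi_{I_{n_k}}(H_\gamma)
$$
is a symmetric projection of rank $N$. It belongs to $\mathcal S$ by Lemma~\ref{basic}(i), and it depends continuously on $W_\gamma$ in norm.

To see that $\gamma\mapsto W_\gamma$ is continuous on $\mathcal S$, take a radial $\chi\in C_0^\infty(\R^3;[0,1])$ with $\chi=1$ for $|x|\le R$. The operator $\chi(1-\Delta)^{-1/2}$ is compact, so $\gamma\mapsto\chi\gamma\chi$ is continuous from $\mathcal S$ to the trace class. By Lemma~\ref{cont}, $\gamma\mapsto W_{\chi\gamma\chi}$ is continuous. Newton's theorem gives
$$
 0\le U_\gamma-U_{\chi\gamma\chi}\le2N/R,\qquad (1-\chi)K_\gamma(1-\chi)\le (1-\chi)^2U_\gamma\le2N/R .
$$
Since $K_{\chi\gamma\chi}=\chi K_\gamma\chi$ and $\|K_\gamma\|\le\|U_\gamma\|_\infty\le4N$, it follows that $W_{\chi\gamma\chi}\to W_\gamma$ uniformly on $\mathcal S$ as $R\to\infty$.

Hence $\mathcal F$ is continuous, and it has a fixed point $P$ by the Schauder-Tychonoff theorem. This is an admissible solution. By \eqref{minmax}, in a channel of angular momentum $\ell$ the operator $H_P$ has one eigenvalue in $I_{n_k}$ if $\ell<n_k$, and none otherwise. This gives \eqref{form}.

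(ii) Since $\Delta_s\le2n^{-2}(n+1)^{-1}$, condition \eqref{Zbound} and \eqref{eN} imply $Z>N(n+1)$. So a solution exists. Let $P$ and $Q$ be admissible solutions. We distinguish two cases.

\emph{Case 1: $Z>C_0Nn$.} If $C_0$ is large enough, Proposition~\ref{apriori} shows that Lemma~\ref{shell} applies to $H_P$ and $H_Q$ for all $m\le n$, with $\theta=CgN$. We put $|u|_m=\|u\|_m$, $A=CN$ and $B=216n$.

\emph{Case 2: $Z>20e_N/\Delta_s$.} We put $|u|_m=\|u\|$, $A=4e_N$ and $B=(\Delta_s-gA)^{-1}$. By Lemma~\ref{basic} and \eqref{minmax}, the eigenvalues of $H_P$ and $H_Q$ exceed those of $h$ by at most $gA<\Delta_s/5$.

In both cases $4gAB<1$, after enlarging $C_0$ if necessary, and
\begin{equation}\label{A}
 \sprod{u}{U_Pu},\ \sprod{u}{U_Qu}\le A|u|_m^2\qquad(m\le n).
\end{equation}
In both cases the projections $P_m=\chi_{I_m}(H_P)$ and $Q_m=\chi_{I_m}(H_Q)$ have rank $qm^2$ for $m\leq n$. Counting dimensions, we find $P=\sum_mP_m$ and $Q=\sum_mQ_m$, where $m$ runs over $n_1,\dots,n_s$. Therefore
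$$
 P-Q=X-\tilde X^*,\qquad X=\sum_m(1-Q_m)P_m,\qquad\tilde X=\sum_m(1-P_m)Q_m .
$$
Let $\ph_i$ be the orbitals of $P$, with $\eps_i\in I_{m_i}$. Then $X=\sum_i|\xi_i\rangle\langle\ph_i|$ with $\xi_i=(1-Q_{m_i})\ph_i$, and
$$
 (H_Q-\eps_i)\xi_i=-g(1-Q_{m_i})W_{P-Q}\ph_i .
$$
With $|\cdot|_{m,*}$ denoting the dual norm, this implies
\begin{equation}\label{B}
 |\xi_i|_{m_i}\le gB\,|W_{P-Q}\ph_i|_{m_i,*}.
\end{equation}
Indeed, in Case 2 this is the spectral theorem. In Case 1 it follows from Lemma~\ref{shell}(d), because by part (b) the operator $1-Q_m$ has norm at most $4$ for $\|\cdot\|_m$, and hence for $\|\cdot\|_{m,*}$.

Let $a^2=\sum_i|\xi_i|_{m_i}^2$, and define $\tilde a$ in the same way from $\tilde X$. For $Y=\sum_i|\zeta_i\rangle\langle\ph_i|$ with $\zeta_i\in H^1$, the Cauchy-Schwarz inequality for $\mathcal D$ and $\mathcal X$, Lemma~\ref{bilinear} and \eqref{A} give
$$
 \Big|\sum_i\sprod{\zeta_i}{W_{P-Q}\ph_i}\Big|=|\tr(Y^*W_{P-Q})|\le2A\Big(\sum_i|\zeta_i|_{m_i}^2\Big)^{1/2}(a+\tilde a).
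$$
By duality and \eqref{B}, $a\le2gAB(a+\tilde a)$. The same bound holds for $\tilde a$. Since $4gAB<1$, we conclude that $a=\tilde a=0$, that is, $P=Q$.

(iii) Let $N\ge2$, and let $P$ be a solution as in (i). It has an orbital $\ph$ with $\ell=n-1$ and eigenvalue $\eps<-(n+1)^{-2}$. Let $\chi$ be the indicator function of the ball of radius $R=12(n+1)^2$ about the origin. In the channel of $\ph$, Hardy's inequality gives $-\Delta\ge(n-\frac12)^2|x|^{-2}$. Since $(n-\frac12)^2|x|^{-2}-V\ge-(n-\frac12)^{-2}\ge-16(n+1)^{-2}$,
$$
 -(n+1)^{-2}>\sprod{\ph}{h\ph}\ge-16(n+1)^{-2}\|\chi\ph\|^2-2/R .
$$
Hence $\|\chi\ph\|^2>1/20$. By Lemma~\ref{local}, $\tr(\chi P)\ge3N/4$. As $V(x-y)\ge\chi(x)\chi(y)/R$, we obtain
\begin{align*}
 \sprod{\ph}{W_P\ph}&=\frac12\sum_i\iint|\ph(x)\ph_i(y)-\ph_i(x)\ph(y)|^2V(x-y)\,dx\,dy\\
 &\ge\frac{\|\chi\ph\|^2}{R}\big(\tr(\chi P)-1\big)\ge\frac{N}{960(n+1)^2}.
\end{align*}
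On the other hand $h\ge-n^{-2}$ in this channel, so $g\sprod{\ph}{W_P\ph}<\Delta_s\le3n^{-1}(n+1)^{-2}$. Therefore $Z>Nn/2880$.
\end{proof}

\section{The Threshold for Minimizers}\label{sec:min}

In this section $N=q\sum_{n=1}^sn^2$ and $0\le g<1/N$. We use the theorem of Lieb and Simon \cite{LS1977}: for $Z>N-1$ a minimizer exists, and every minimizer $P$ is a solution whose $\eps_i$ are the $N$ lowest eigenvalues of $H_P$. On radial trial functions, $U_P$ may be replaced by its spherical average, which is at most $NV$. Hence
\begin{equation}\label{neg}
 \lambda_i(H_P)\le-(1-gN)^2i^{-2}\qquad\text{for all }i.
\end{equation}
We put $\Gamma(P)=\lambda_{N+1}(H_P)-\lambda_N(H_P)\in[0,1]$.

\begin{lemma}\label{gaplemma}
A minimizer $P$ with $\Gamma(P)>9g/2$ is the only minimizer.
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma(P)$, let $\lambda<0$ be the midpoint of the gap, and put $M=|H_P-\lambda|\ge\Gamma/2$. Let $Q$ be another competitor and $X=Q-P$. Then $\tr X=0$ and $X^2=(1-P)X(1-P)-PXP$. Therefore
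$$
 \EE(Q)-\EE(P)=\tr(MX^2)+\frac g2\big(\mathcal D(X)-\mathcal X(X)\big).
$$
By \eqref{uncert}, $V_y+V\le-\Delta+4$. Hence $V_y\le h+4\le M+4\le9M/\Gamma$. Applying this to $X(\cdot,y)$ and integrating over $y$ gives $\mathcal X(X)\le9\Gamma^{-1}\tr(MX^2)$. Since $\mathcal D(X)\ge0$, we have $\EE(Q)>\EE(P)$ unless $X=0$.
\end{proof}

We call $P$ \emph{hydrogenic} if it is symmetric and has rank $\max\{s-\ell,0\}$ in each channel of angular momentum $\ell$. A hydrogenic solution has orbitals of the form \eqref{form}.

\begin{lemma}\label{continuation}
The number $Z_c$ is finite, and for $Z>Z_c$ the minimizer is hydrogenic. If $Z_c>N$, then at $Z=Z_c$ there is a hydrogenic minimizer with $\Gamma(P)\le9g/2$.
\end{lemma}

\begin{proof}
Let $g_k\to g\in[0,1/N)$, and let $P_k$ be a minimizer for $g_k$. By \eqref{neg} and Lemmas~\ref{basic} and \ref{local}, the orbitals of $P_k$ are bounded in $H^1$ and tight. Along a subsequence they converge strongly in $L^2$ and weakly in $H^1$. The limit $P$ is a minimizer for $g$, by lower semicontinuity. By Lemma~\ref{cont}, $\Gamma(P_k)\to\Gamma(P)$.

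Let $\mathcal G$ be the set of $g\in[0,1/N)$ for which some minimizer has $\Gamma(P)>9g/2$. For $g\in\mathcal G$ the minimizer is unique by Lemma~\ref{gaplemma}. The compactness just proved then shows that $\mathcal G$ is open in $[0,1/N)$. It contains $0$, where the minimizer is $P_0=\chi_{(-\infty,-s^{-2}]}(h)$. Thus $Z_c<\infty$.

For $0\le g<1/Z_c$ the minimizer is unique. It is therefore symmetric and, by compactness, continuous in $g$. Its rank in each channel is then constant and equal to that of $P_0$. If $Z_c>N$, a limit point as $g\uparrow1/Z_c$ is a hydrogenic minimizer. Finally $1/Z_c\notin\mathcal G$, since otherwise uniqueness would extend beyond $Z_c$.
\end{proof}

It remains to compute the gap of a hydrogenic minimizer. For $t\ge0$ and $|\beta|\le1$ define
\begin{equation}\label{uPhi}
\begin{split}
 u(t)&=\frac2{3\pi}\int_0^\pi\min\{t,1-\cos\alpha\}(1+\cos\alpha)^2\,d\alpha,\\
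 \Phi(\beta)&=\frac1\pi\int_0^\pi u(1-\beta\cos\phi)\,d\phi .
\end{split}
\end{equation}
Here $\Phi(\beta)$ is the time average of the potential $u(r)/r$ over a Kepler orbit with semi-major axis $1$ and eccentricity $|\beta|$. Since $u$ is concave, $\Phi$ is concave. It is also even, and hence non-increasing on $[0,1]$. By Lemma~\ref{constant}, $\Phi(0)-\Phi(1)=z_*$.

\begin{proposition}\label{gapasym}
Fix $q$. Consider a sequence of parameters with $s\to\infty$ and $g=O(s^{-4})$, and corresponding hydrogenic minimizers $P$. Then
$$
 s^3\Gamma(P)=2-2z_*gqs^4+o(1).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the mean field.} Let $\mu_s$ be the image of the measure $(qs^3)^{-1}\rho_P\,dx$ under $x\mapsto\mathbf x/s^2$. We use Weyl's law \cite[Chapter~4]{FLW}: if $v\in L^1_{\rm loc}(\R^3)$ is real and its negative part $v_-$ is in $L^{5/2}$, then, on $L^2(\R^3)$,
$$
 \lim_{s\to\infty}s^{-3}\tr(-s^{-2}\Delta+v)_-=\frac1{15\pi^2}\int v_-^{5/2}.
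$$
For $v=1-V$ the right side equals $2/3$. Since $e_N=qs$, Lemma~\ref{basic} gives $\tr(hP)\le\EE(P)\le\EE(P_0)\le-qs+2gNqs$. Hence
$$
 \tr\big((s^2h+1)P\big)\le-\tfrac23qs^3+O(s^2).
$$
Let $\psi\in C_c(\R^3)$ and $\tau$ be real. The operator $s^2h+1+\tau\psi(\cdot/s^2)$ is unitarily equivalent to $-s^{-2}\Delta-V+1+\tau\psi$. Testing it with $P$ we obtain
$$
 \liminf\,\tau\!\int\psi\,d\mu_s\ge\frac1{15\pi^2}\int\Big((V-1)_+^{5/2}-(V-1-\tau\psi)_+^{5/2}\Big).
$$
Letting $\tau\to0$ from both sides shows that $\mu_s\to(6\pi^2)^{-1}(V-1)_+^{3/2}dx$ vaguely. In the variable $|x|=1-\cos\alpha$, the radial distribution of the limit is $\frac2{3\pi}(1-\cos\alpha)(1+\cos\alpha)^2d\alpha$. Its mass is $1/3=\lim\mu_s(\R^3)$, so the convergence extends to bounded continuous test functions. By Newton's theorem,
\begin{equation}\label{Us}
 U_P(r)=\frac{2qs^3}{r}\,u_s(r/s^2),\qquad u_s(t):=\int\min\{1,t/|y|\}\,d\mu_s(y)\to u(t).
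\end{equation}
The convergence is uniform on $[0,\infty]$, because the $u_s$ are monotone and $u$ is continuous.

\emph{Step 2: the radial eigenvalues.} Let $E_{n\ell}$ be the $(n-\ell)$-th eigenvalue of $h+gU_P$ in a channel of angular momentum $\ell$. We claim: if $n\in\{s,s+1\}$, $\ell<n$ and $\ell^2/s^2\to1-\beta^2$ along a subsequence, with $\beta\in[0,1]$, then
\begin{equation}\label{Enl}
 E_{n\ell}=-n^{-2}+2gqs\big(\Phi(\beta)+o(1)\big).
\end{equation}
The perturbation is comparable to the level spacing, so we cannot use the unperturbed eigenfunctions. Instead, fix $\tau\in[0,1]$ and put $v=\tau gU_P$. By Newton's theorem and Lemma~\ref{basic},
$$
 0\le-rv'(r)\le v(r)\le4gqs=O(s^{-3}).
$$
Let $E$ be the $(n-\ell)$-th eigenvalue of $h+v$ in the channel, and let $f\in L^2(\R_+)$ be its real normalized radial eigenfunction. By \eqref{minmax}, $E=-s^{-2}+O(s^{-3})$. With $Y=\ell(\ell+1)r^{-2}-2r^{-1}+v-E$ we have $f''=Yf$, and hence $(f^2)'''=4Y(f^2)'+2Y'f^2$. Multiply by $r^{k+1}$, where $k\ge0$ is an integer, and integrate by parts. The boundary terms vanish, since $f=O(r^{\ell+1})$ and $f'=O(r^\ell)$ at $0$ and both decay exponentially at infinity. The result is Kramers' relation
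$$
 \int_0^\infty\Big\{k\Big[\frac{k^2-1}4-\ell(\ell+1)\Big]r^{k-2}+(2k+1)r^{k-1}+\Big[(k+1)(E-v)-\frac{rv'}2\Big]r^k\Big\}f^2\,dr=0 .
$$
Let $\nu$ be the image of the measure $s^2r^{-1}f^2dr$ under $r\mapsto r/s^2$, and let $M_k$ be its moments. Then $M_1=1$ and
$$
 \big(k+1+O(s^{-1})\big)M_{k+1}=(2k+1)M_k-k\big(1-\beta^2+o(1)\big)M_{k-1},
$$
where the last term is absent for $k=0$. By induction, $M_k$ converges to the solution of the limiting recursion with initial values $M_0=M_1=1$. By Bonnet's recursion and Laplace's integral for the Legendre polynomials, this solution is $\pi^{-1}\int_0^\pi(1-\beta\cos\phi)^kd\phi$. These are the moments of a compactly supported measure, so $\nu$ converges weakly to that measure. With \eqref{Us} we get
$$
 \frac1{2qs}\int_0^\infty U_Pf^2\,dr=\int u_s\,d\nu\to\Phi(\beta).
$$
The left side is at most $2$. The eigenvalue $E$ is simple in its channel, so $dE/d\tau=g\int U_Pf^2dr$. Integrating over $\tau\in[0,1]$ proves \eqref{Enl}, by dominated convergence.

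\emph{Step 3: the gap.} In each channel the hydrogenic minimizer $P$ occupies the lowest $\max\{s-\ell,0\}$ levels of $H_P$. By Lemma~\ref{basic}(ii), the levels of $H_P$ and $h+gU_P$ differ by at most $8g=o(s^{-3})$. The lowest level $E_{\ell+1,\ell}$ increases with $\ell$. Therefore
$$
 \Gamma(P)=\min_{\ell\le s}E_{s+1,\ell}-\max_{\ell\le s-1}E_{s\ell}+o(s^{-3}).
$$
Every sequence of indices $\ell$ has a subsequence to which \eqref{Enl} applies, and both $\beta=0$ and $\beta=1$ occur. Since $\Phi$ is non-increasing,
$$
 \Gamma(P)=\Delta_s-2gqs\big(\Phi(0)-\Phi(1)\big)+o(s^{-3}).
$$
The proposition follows because $s^3\Delta_s\to2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main2}}]
The form of the orbitals follows from Lemma~\ref{continuation}.

(i) The stated bound exceeds $N$, so we may assume $Z_c>N$. Let $P$ be the minimizer at $g=1/Z_c$ given by Lemma~\ref{continuation}. It is symmetric, so $W_P\le NV$. By \eqref{minmax},
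$$
 9g/2\ge\Gamma(P)\ge(1-gN)^2s^{-2}-(s+1)^{-2}\ge\Delta_s-2gNs^{-2},
$$
which is (i).

(ii) Suppose that $Z_c\ge zqs^4$ for some $z>z_*$ and infinitely many $s$. Then $Z_c>N$ for large such $s$. The minimizers at $Z_c$ from Lemma~\ref{continuation} satisfy $s^3\Gamma(P)\le9gs^3/2\to0$. But Proposition~\ref{gapasym} gives $\liminf s^3\Gamma(P)\ge2-2z_*/z>0$, a contradiction.

Suppose next that $Z_c<zqs^4$ for some $0<z<z_*$ and infinitely many $s$. Then the minimizers at $Z=zqs^4$ are hydrogenic. Proposition~\ref{gapasym} gives $s^3\Gamma(P)\to2-2z_*/z<0$, which is impossible.
\end{proof}

\section{Two-Electron Atoms}\label{sec:two}

In this section $N=q=2$, $0<g\le1/2$, and $x,y\in\R^3$. We realize the quaternions $\Qu$ as the real multiples of matrices in $SU(2)$. For $F,G\in\Qu$ put
$$
 \Rea F=\tfrac12\tr F,\qquad\Ima F=F-\Rea F,\qquad F\cdot G=\Rea(F^*G),\qquad|F|^2=F\cdot F .
$$
Then $F^*F=|F|^2$, the real part is cyclic, and $\Rea(FG)=\Rea F\,\Rea G-\Ima F\cdot\Ima G$. For real or quaternion valued functions let
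$$
 D(f_1,f_2)=\iint f_1(x)\cdot f_2(y)\,V(x-y)\,dx\,dy,\qquad D(f)=D(f,f)\ge0.
$$
We call $F,G\in H^1(\R^3;\Qu)$ an \emph{orthonormal pair} if $\|F\|=\|G\|=1$ and $\omega:=F^*G$ has integral zero. For such a pair, $\|F\alpha+G\beta\|^2=|\alpha|^2+|\beta|^2$ for all $\alpha,\beta\in\Qu$. We set
\begin{gather*}
 T=\|\nabla F\|^2+\|\nabla G\|^2,\qquad\mathcal V=\int V(|F|^2+|G|^2),\qquad J=D(|F|^2,|G|^2),\\
 R_\pm=J\pm D(\Ima\omega)-D(\Rea\omega),\qquad a=\int F^*\nabla F,\qquad b=\int G^*\nabla G .
\end{gather*}
The vectors $a,b\in\Qu^3$ have purely imaginary components.

\begin{lemma}\label{pair}
Let $F,G$ be an orthonormal pair and let $L=\frac54-\frac g{2\sqrt5}$.
\begin{itemize}
\item[(i)] $\mathcal V-\frac32gR_-\le2\sqrt{LT}$.
\item[(ii)] If $\int F\cdot\nabla G=0$, then $R_+\le(T+2|a||b|)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For two elements of $\Qu^2$ define
$$
 p(F_1,G_1;F_2,G_2)=|F_1|^2|G_2|^2+|G_1|^2|F_2|^2-2(F_1^*G_1)\cdot(F_2^*G_2).
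$$
This expression is symmetric in the two elements and vanishes when they coincide. Given $(F_2,G_2)$, choose $\alpha,\beta\in\Qu$ with $|\alpha|=|G_2|$, $|\beta|=|F_2|$ and $\alpha\beta^*=F_2^*G_2$. Then
\begin{equation}\label{square}
 p(F_1,G_1;F_2,G_2)=|F_1\alpha-G_1\beta|^2\qquad\text{for all }(F_1,G_1).
\end{equation}
By the definition of $R_-$,
$$
 R_-=\iint \frac{p(F(x),G(x);F(y),G(y))}{|x-y|}\,dx\,dy.
$$

Let $\chi=\pi^{-1/2}e^{-|x|}$ be the ground state of $h$. Let $\Pi_1,\Pi_2$ be the projections onto the first two eigenspaces of $h$, acting on each real component, and let $\Pi_3=1-\Pi_1-\Pi_2$. Put
$$
 \nu_j=\|\Pi_jF\|^2+\|\Pi_jG\|^2,\qquad F_0=\int\chi F,\qquad G_0=\int\chi G.
$$
Then $\nu_1=\int\chi(FF_0^*+GG_0^*)\le\sqrt{\nu_1}$, so $\nu_1\le1$. Since $\nu_1+\nu_2+\nu_3=2$,
\begin{equation}\label{onebody}
 T-\mathcal V\ge-\nu_1-\frac{\nu_2}4-\frac{\nu_3}9=-\frac54+\frac34(1-\nu_1)+\frac5{36}\nu_3 .
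\end{equation}

Let $\alpha_0,\beta_0$ be associated with $(F_0,G_0)$ as in \eqref{square}, and put $v=F\alpha_0-G\beta_0$. Then $\|v\|^2=\nu_1$ and $|\int\chi v|^2=p(F_0,G_0;F_0,G_0)=0$. By Cauchy-Schwarz, $\|\Pi_3v\|^2\le\nu_1\nu_3\le\nu_3$. Hence $v_2:=\Pi_2v$ satisfies $\|v_2\|^2\ge\nu_1-\nu_3$.

Now fix $y$, let $\alpha,\beta$ be associated with $(F(y),G(y))$, and put $\psi=F\alpha-G\beta$. By \eqref{square} and the symmetry of $p$,
$$
 |v(y)|^2=p(F_0,G_0;F(y),G(y))=\Big|\int\chi\psi\Big|^2\le\int\chi(x)^2|x-y|\,dx\int\frac{|\psi(x)|^2}{|x-y|}\,dx .
$$
The first factor on the right is at most $(3+|y|^2)^{1/2}$, because $\int|x|^2\chi^2=3$. The integral of the second factor over $y$ is $R_-$. Thus $R_-\ge\int|v|^2(3+|y|^2)^{-1/2}dy$. On $\ran\Pi_2$ the form $|y|^2$ has the eigenvalues $42$ (for $2s$) and $30$ (for $2p$). Therefore
$$
 \|v_2\|^4=\Big(\int v\cdot v_2\Big)^2\le R_-\int|v_2|^2(3+|y|^2)^{1/2}dy\le\sqrt{45}\,R_-\|v_2\|^2 .
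$$
It follows that $\frac32gR_-\ge\frac g{2\sqrt5}(\nu_1-\nu_3)$. Adding \eqref{onebody} and using $\frac g{2\sqrt5}\le\frac5{36}$, we obtain $T-\mathcal V+\frac32gR_-\ge-L$. This holds for all orthonormal pairs. Applied to dilations of $F,G$, it gives $\tau^2T-\tau(\mathcal V-\frac32gR_-)\ge-L$ for all $\tau>0$, which is (i).

(ii) Let $X(x,y)=F(x)G(y)^*-G(x)F(y)^*$. Then
$$
 |X(x,y)|^2=|F(x)|^2|G(y)|^2+|G(x)|^2|F(y)|^2-2\Rea\big(\omega(x)\omega(y)\big).
$$
Hence $\|X\|^2=2$ and $\iint|X|^2V(x-y)=2R_+$. In the same way, $\int\omega=0$ gives $\|\nabla_xX\|^2=\|\nabla_yX\|^2=T$. By assumption, $z=\int F^*\nabla G=-\int(\nabla F)^*G$ has purely imaginary components. Multiplying out and using cyclicity,
$$
 \iint\nabla_xX\cdot\nabla_yX=\sum_{j=1}^3\Rea\big(a_j^*b_j^*+b_j^*a_j^*-z_j^2-(z_j^*)^2\big)=2|z|^2-2a\cdot b .
$$
Therefore $\|(\nabla_x-\nabla_y)X\|^2\le2T+4|a||b|$. The gradient in $x-y$ at fixed $x+y$ is $\frac12(\nabla_x-\nabla_y)$. So \eqref{uncert} in this variable gives
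$$
 2R_+\le\|X\|\,\|(\nabla_x-\nabla_y)X\|\le2(T+2|a||b|)^{1/2}. \qedhere
$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main3}}]
Let $P$ be a minimizer, which exists by \cite{LS1977}, and let $E=\EE(P)$. For normalized $F\in H^1(\R^3;\Qu)$ put
$$
 \EE_R(F)=2\|\nabla F\|^2-2\int V|F|^2+gD(|F|^2).
$$
For real $f$ we have $\EE_R(f)=\EE(|f\rangle\langle f|\otimes1)\ge E$. The usual trial function, a multiple of $\exp(-(1-5g/16)|x|)$, gives
\begin{equation}\label{upper}
 E\le-2\Big(1-\frac{5g}{16}\Big)^2\le-\Big(\frac{27\sqrt2}{32}\Big)^2 .
\end{equation}
Where $F\neq0$ we have $|\nabla F|^2=|\nabla|F||^2+|F|^{-2}|\Ima(F^*\nabla F)|^2$. By Cauchy-Schwarz,
\begin{equation}\label{diamag}
 \EE_R(F)\ge\EE_R(|F|)+2\Big|\int F^*\nabla F\Big|^2\ge E+2\Big|\int F^*\nabla F\Big|^2 .
\end{equation}

Let $A(x)$ be the complex $2\times2$ matrix whose columns are the two orbitals of $P$. It can be written uniquely as $A=A_1+iA_2$ with $A_1(x),A_2(x)\in\Qu$, and
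\begin{equation}\label{AA}
 A^*A=|A_1|^2+|A_2|^2+2i\Ima(A_1^*A_2).
\end{equation}
Orthonormality of the orbitals means that $\|A_1\|^2+\|A_2\|^2=1$ and $\int\Ima(A_1^*A_2)=0$. Multiplying $A$ by a constant phase leaves $P$ unchanged and rotates the pair $(A_1,A_2)$. We may thus assume that $\int A_1\cdot A_2=0$ and $t_1:=\|A_1\|\ge t_2:=\|A_2\|$.

Suppose that $t_2>0$. Then $F=A_1/t_1$ and $G=A_2/t_2$ form an orthonormal pair. The total momentum of $P$ is $4t_1t_2\int F\cdot\nabla G$. It vanishes, since otherwise multiplying $A$ by a suitable $e^{ikx}$ would lower the energy. So both parts of Lemma~\ref{pair} apply. The density of $P$ is $\tr A^*A$, and
$$
 \mathcal X(P)=\iint\tr\big((A^*A)(x)(A^*A)(y)\big)V(x-y)\,dx\,dy.
$$
By \eqref{AA}, the interaction energy of $P$ equals $gD(t_1^2|F|^2+t_2^2|G|^2)-4gt_1^2t_2^2D(\Ima\omega)$. Using $t_1^2+t_2^2=1$, we arrive at
$$
 E=t_1^4\EE_R(F)+t_2^4\EE_R(G)+2t_1^2t_2^2\Big(T-\mathcal V+g\big(J-2D(\Ima\omega)\big)\Big).
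$$
Insert \eqref{diamag} for $F$ and $G$, use $t_1^4|a|^2+t_2^4|b|^2\ge2t_1^2t_2^2|a||b|$, and divide by $1-t_1^4-t_2^4=2t_1^2t_2^2$. With $S=T+2|a||b|$ this gives
$$
 E\ge S-\mathcal V+g\big(J-2D(\Ima\omega)\big).
$$
Now $J-2D(\Ima\omega)=\frac32R_--\frac12R_++D(\Rea\omega)$. Hence, by Lemma~\ref{pair},
$$
 E\ge S-2\sqrt{LS}-\frac g2\sqrt S\ge-\Big(\sqrt L+\frac g4\Big)^2 .
$$
Since $\sqrt L\le\frac{\sqrt5}2-\frac g{10}$ and $g\le\frac12$,
$$
 \sqrt L+\frac g4\le\frac{\sqrt5}2+\frac3{40}<1.1931<1.1932<\frac{27\sqrt2}{32}.
$$
This contradicts \eqref{upper}.

Therefore $t_2=0$. Then $A=A_1$ and $E=\EE_R(A_1)$. By \eqref{diamag}, $\ph=|A_1|$ minimizes $\EE_R$ among real functions, and $\|\nabla A_1\|=\|\nabla\ph\|$. For $\ph\geq0$ the functional $\EE_R(\ph)$ is strictly convex in $\ph^2$. So $\ph$ is uniquely determined, and hence radial. It is a non-negative eigenfunction of $h+g\ph^2*V$, and thus the positive, non-degenerate ground state of this operator. The function $A_1$ has the same norm and the same expectation value, so each of its four real components is a multiple of $\ph$. Thus $A$ is $\ph$ times a constant unitary matrix, and $P=|\ph\rangle\langle\ph|\otimes1$.
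\end{proof}

\section{Appendix}

\begin{lemma}\label{constant}
The function $\Phi$ defined in \eqref{uPhi} satisfies
$$
 \Phi(0)=\frac23-\frac{10}{9\pi},\qquad\Phi(1)=\frac23-\frac{112}{27\pi^2}.
$$
\end{lemma}

\begin{proof}
We have $\int_0^\pi(1+\cos\alpha)^2d\alpha=3\pi/2$ and
$$
 B(\alpha):=\int_0^\alpha\cos t\,(1+\cos t)^2dt=\alpha+2\sin\alpha+\tfrac12\sin2\alpha-\tfrac13\sin^3\alpha .
$$
Hence $\Phi(0)=u(1)=1-\frac2{3\pi}B(\pi/2)$ with $B(\pi/2)=\frac\pi2+\frac53$. This is the first formula. Next,
$$
 \frac1\pi\int_0^\pi\min\{1-\cos\phi,1-\cos\alpha\}\,d\phi=1-\frac{\sin\alpha+(\pi-\alpha)\cos\alpha}\pi .
$$
We integrate this against $\frac2{3\pi}(1+\cos\alpha)^2$, using $\int_0^\pi\sin\alpha\,(1+\cos\alpha)^2d\alpha=\frac83$ and
$$
 \int_0^\pi(\pi-\alpha)B'(\alpha)\,d\alpha=\int_0^\pi B(\alpha)\,d\alpha=\frac{\pi^2}2+\frac{32}9.
$$
The result is $\Phi(1)=1-\frac2{3\pi^2}\big(\frac{56}9+\frac{\pi^2}2\big)$, which is the second formula.
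\end{proof}

\end{document}
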